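\documentclass[12pt]{article}
\def\C{\mathbf{C}}
\def\P{\mathbf{P}}
\def\Rea{{\mathrm{Re}\,}}
\begin{document}
\title{A gradient estimate for Brody curves omitting hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eremenko proved that a holomorphic curve $f:\C\to\P^n$ with bounded
spherical derivative which omits $n$ hyperplanes in general position
has characteristic $O(r)$. We give a short proof by estimating the
gradient of $\log\|f\|$. Its two main ingredients are Harnack's
inequality and the connectedness of the exterior of a disc.
\end{abstract}

\noindent
{\bf Introduction}
\vspace{.1in}

Let $f:\C\to\P^n$ be a holomorphic curve, given in homogeneous
coordinates by entire functions $f_0,\ldots,f_n$ with no common zero.
Put
$$\|f\|^2=\sum_{j=0}^n|f_j|^2,\qquad
\|f'\|^2=\|f\|^{-4}\sum_{i<j}|f_i'f_j-f_if_j'|^2.$$
The spherical derivative $\|f'\|$ is the norm of the differential of
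$f$ in the Fubini--Study metric. When it is bounded, $f$ is called a
{\em Brody curve}. Growth is measured by the Nevanlinna characteristic
$$T(r,f)=\frac1\pi\int_0^r\frac{dt}{t}\int_{|z|\le t}\|f'\|^2\,dx\,dy,$$
which is plainly $O(r^2)$ for a Brody curve.

Clunie and Hayman \cite{CH} showed that this improves to $O(r)$ when
$n=1$ and a point is omitted. Berteloot and Duval \cite{BD} and
Tsukamoto \cite{T} obtained the same bound in $\P^n$ when $n+1$
hyperplanes in general position are omitted. Both results are
contained in the following theorem of Eremenko \cite{E}, who also
showed that $n-1$ hyperplanes do not suffice.
\vspace{.1in}

\noindent
{\bf Theorem.} {\em If a Brody curve $f:\C\to\P^n$ omits $n$
hyperplanes in general position, then $T(r,f)=O(r)$.}
\vspace{.1in}

The proof in \cite{E} has two parts. A boundary estimate in a maximal
disc shows that the coordinate which may have zeros exceeds the
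largest of the others by a factor of at most $e^{O(|z|)}$. Quadratic
growth of the logarithms of the others is then excluded by rescaling,
compactness of families of subharmonic functions, and weak convergence
of Riesz measures. Barrett and Eremenko \cite{BE} made the second part
effective, using Green potentials and semi-algebraic sets. Da Costa
and Duval \cite[Th\'eor\`eme 2]{DD} proved a more general result by an
induction based on four lemmas of potential theory and a covering
argument. Huynh and Chen \cite{HC} have adapted that method to almost
complex structures on $\P^2$.

We keep the normalization and the maximal disc of \cite{E}, but at the
center of the disc we estimate a gradient instead of a value. The
radius then cancels, and $\nabla\log\|f\|$ is found to lie within a
fixed distance of one of $n$ polynomial vector fields at every point.
By continuity it must follow a single one of them near infinity, and
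this proves the theorem. Thus the second part of the original proof
is no longer needed. For $n=1$, bounding the logarithmic derivative is
a known approach, due to Pommerenke \cite{Pom}; see also Minda
\cite{M}.
\vspace{.2in}

\noindent
{\bf Preliminaries}\nopagebreak
\vspace{.1in}

An automorphism of $\P^n$ changes $\|f'\|$, and hence $T(r,f)$, by a
bounded factor. So we may take the omitted hyperplanes to be the last
$n$ coordinate hyperplanes. After dividing by $f_n$ we have
$$f_j=e^{P_j},\quad 1\le j\le n,\qquad P_n=0,$$
with entire $P_j$. Set
$$u=\log\|f\|,\qquad u_j=\log|f_j|,\qquad
M=\sqrt{n+1}\,\sup_\C\|f'\|.$$
The function $u$ is smooth and non-negative, and
$\Delta u=2\|f'\|^2$, so Jensen's formula reads
\begin{equation}\label{jensen}
T(r,f)=\frac1{2\pi}\int_0^{2\pi}u(re^{i\theta})\,d\theta-u(0).
\end{equation}

The $P_j$ are polynomials, for the usual reason. For $j\ge1$ the
function $u_j=\Rea P_j$ is harmonic and $|u_j|\le 2u-u_j$, so the mean
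of $|u_j|$ on $|z|=r$ is $O(r^2)$ by (\ref{jensen}). For $m\ge1$, the
$m$-th Taylor coefficient of $P_j$ equals
$\pi^{-1}r^{-m}\int_0^{2\pi}u_j(re^{i\theta})e^{-im\theta}d\theta$,
and therefore vanishes when $m>2$.

Call $f_j$ {\em dominant} at $z$ if $|f_j(z)|\ge|f_i(z)|$ for all
$0\le i\le n$. The first lemma is a variant of an estimate in
\cite{E}.
\vspace{.1in}

\noindent
{\bf Lemma 1.} {\em If $f_j$ is dominant at $z$, then
$|\nabla(u-u_j)(z)|\le M$.}
\vspace{.1in}

{\em Proof.} For real $v$ we have
$|\nabla v|=|2\,\partial v/\partial z|$. By the Cauchy--Schwarz
inequality,
$$|\nabla(u-u_j)|
=\left|\frac{\sum_i\overline{f_i}f_i'}{\|f\|^2}-\frac{f_j'}{f_j}\right|
=\frac{\left|\sum_i\overline{f_i}(f_i'f_j-f_if_j')\right|}{|f_j|\,\|f\|^2}
\le\frac{\|f\|}{|f_j|}\,\|f'\|,$$
and $\|f\|\le\sqrt{n+1}\,|f_j|$ at $z$.
\vspace{.1in}

The second lemma combines two classical consequences of Harnack's
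inequality. One of them, the estimate at the boundary point, is
Lemma~1 of \cite{E}, which refines a lemma of \cite{CH}. We prove both.
\vspace{.1in}

\noindent
{\bf Lemma 2.} {\em Let $h$ be harmonic near a closed disc with center
$a$. If $h\ge0$ in the disc and $h(b)=0$ at a boundary point $b$, then}
$$|\nabla h(a)|\le4|\nabla h(b)|.$$

{\em Proof.} The statement is invariant under translation and scaling,
so consider the unit disc. Harnack's inequality says that
$$h(t\zeta)\ge\frac{1-t}{1+t}\,h(0),\qquad |\zeta|=1,\quad 0\le t\le1.$$
Equality holds at $t=0$. Comparing derivatives there, for every
$\zeta$, gives $|\nabla h(0)|\le2h(0)$. For $\zeta=b$ equality also
holds at $t=1$, and comparing derivatives there gives
$h(0)\le2|\nabla h(b)|$.
\vspace{.2in}

\noindent
{\bf Proof of the theorem}\nopagebreak
\vspace{.1in}

We may assume that $f$ is not constant. We first show that the closed
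sets
$$E_k=\{z\in\C:|\nabla(u-u_k)(z)|\le9M\},\qquad 1\le k\le n,$$
cover the plane.

Let $F$ be the closed set where at least one of $f_1,\ldots,f_n$ is
dominant. It is not empty, since otherwise all $f_j/f_0$ would be
bounded entire functions and $f$ would be constant. By Lemma~1, the
$E_k$ cover $F$. Given $a\notin F$, let $b$ be a point of $F$ nearest
to $a$, and choose $k\ge1$ with $f_k$ dominant at $b$. The coordinate
$f_0$ is dominant in the disc $|z-a|<|b-a|$, hence in its closure,
and in particular has no zeros there. So $h=u_0-u_k$ satisfies the
hypotheses of Lemma~2. Both $f_0$ and $f_k$ are dominant at $b$, so
$|\nabla h(b)|\le2M$ by Lemma~1. Therefore
$$|\nabla(u-u_k)(a)|\le|\nabla(u-u_0)(a)|+|\nabla h(a)|\le M+8M,$$
that is, $a\in E_k$.

Next we show that $\nabla(u-u_k)$ is bounded for some $k\ge1$. On
$E_i\cap E_j$ we have
$$|P_i'-P_j'|=|\nabla(u_i-u_j)|\le18M.$$
So $E_i\cap E_j$ is bounded whenever the polynomial $P_i'-P_j'$ is not
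constant. Choose $D=\{z:|z|\ge r_0\}$ disjoint from all these bounded
intersections, and choose $k$ such that $E_k$ meets $D$. Let $A$ be
the union of those $E_j$ for which $P_j'-P_k'$ is constant, and $B$
the union of the remaining $E_j$. The closed sets $A$ and $B$ cover
$D$ and have no common point in $D$. Since $D$ is connected and meets
$A$, it lies in $A$. On each $E_j$ in the union $A$,
$$|\nabla(u-u_k)|\le9M+|P_j'-P_k'|,$$
and the right side is a constant. Thus $\nabla(u-u_k)$ is bounded on
$D$, and by continuity on $\C$.

Consequently there is a constant $C$ such that
\begin{equation}\label{final}
u(z)-u(0)\le u_k(z)-u_k(0)+C|z|,\qquad z\in\C.
\end{equation}
Average over $|z|=r$. As $u_k$ is harmonic, (\ref{jensen}) gives
$T(r,f)\le Cr$, and the theorem is proved.
\vspace{.2in}

\noindent
{\bf Remarks}\nopagebreak
\vspace{.1in}

1. The argument yields an explicit constant. Since $u_j\le u$,
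inequality (\ref{final}) bounds $\Rea(P_j-P_k)$ from above by
$C|z|+O(1)$, so every $P_j-P_k$ has degree at most one. As $P_n=0$,
the gradients $\nabla u_1,\ldots,\nabla u_n$ are constant. The
connected set $\nabla u(\C)$ is then covered by $n$ discs of radius
$9M$, so its diameter is at most $18nM$. Hence $u(z)$ differs from its
linear Taylor polynomial at $0$ by at most $18nM|z|$. For curves
omitting $n$ coordinate hyperplanes, (\ref{jensen}) now gives
$$T(r,f)\le18\,n\sqrt{n+1}\;r\,\sup_\C\|f'\|\qquad\mbox{for all }r>0.$$
The constant obtained in \cite{BE} is of order $n^3$.
\vspace{.1in}

2. Suppose instead that $\|f'(z)\|=O(|z|^\sigma)$ as $z\to\infty$,
where $\sigma\ge0$. Then $T(r,f)=O(r^{2\sigma+2})$, so the $P_j$ are
again polynomials. For a fixed $z_0\in F$, the nearest point $b$
satisfies $|b|\le2|a|+|z_0|$. So the sets $E_k$ still cover the plane
if $9M$ is replaced by $C_1(1+|z|)^\sigma$ with $C_1$ large. In the
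connectedness argument, replace the condition that a difference
$P_i'-P_j'$ be constant by the condition that its degree be at most
$\sigma$. We obtain $|\nabla(u-u_k)|=O(|z|^\sigma)$ for some $k\ge1$,
and hence the estimate $T(r,f)=O(r^{\sigma+1})$ of Barrett and
Eremenko \cite{BE}.

\end{document}
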